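\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal EKP inequalities for heavy tail potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For suspension (semi)flows over Gibbs--Markov maps with an integrable roof function, we find the best possible EKP inequality, up to a factor tending to $1$. We deduce a necessary and sufficient condition for the inequality to hold with a given H\"older exponent, and we compute the sharp constants for polynomial tails. This extends theorems of Iommi, Terhesiu and Todd and corrects their exponents. It also reveals a phase transition inside the range of the central limit theorem. For intermittent maps we obtain the optimal rate at which measures of almost maximal free energy approach the set of equilibrium states.
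\end{abstract}

\section{Introduction}

When a potential $\phi$ has a unique equilibrium state $\nu_\phi$, one expects an invariant probability measure $\nu$ to be close to $\nu_\phi$ if its \emph{deficit}
\[
\Delta(\nu)=P(\phi)-h(\nu)-\int\phi\,d\nu
\]
is small. An EKP inequality, named after Einsiedler, Kadyrov and Polo, makes this quantitative by a bound
\begin{equation}\label{eq:ekp}
\int\psi\,d\nu-\int\psi\,d\nu_\phi\le C\,\Delta(\nu)^\rho
\end{equation}
for regular observables $\psi$. For measures of maximal entropy, Polo \cite{P} obtained $\rho=1/3$ for hyperbolic toral automorphisms and Kadyrov \cite{K} obtained $\rho=1/2$ for subshifts of finite type. R\"uhr \cite{R} treated Gibbs measures on countable Markov shifts. For strongly positive recurrent (SPR) potentials, R\"uhr and Sarig \cite{RS} proved \eqref{eq:ekp} with $\rho=1/2$ and found the asymptotically optimal constant $\sqrt2\sigma$, where $\sigma^2$ is the asymptotic variance of $\psi$.

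Square root inequalities have since been proved for expanding interval maps \cite{Po}, for $S$-gap shifts \cite{HKMM} and for SPR potentials of surface diffeomorphisms \cite{LY}. They have also been strengthened to Ornstein's $\bar d$-metric, for subshifts of finite type \cite{CK} and for shifts with big images and preimages \cite{M}. All these systems have a spectral gap or exponential return time tails.

The work closest to ours is that of Iommi, Terhesiu and Todd \cite{ITT}, who studied \eqref{eq:ekp} for polynomial tails. They consider a suspension flow over a Gibbs--Markov map $(Y,T,\mu)$ whose roof function satisfies $\mu(\tau\ge x)\le cx^{-\beta}$, $\beta>1$. Their observables have positive mean and induced version $\bar\psi=C_0-\psi_0$, where $0\le\psi_0\le C_1\tau^\gamma$ and $\beta-1<\gamma<\beta$. They state \eqref{eq:ekp} with $\rho=1/2$ for $\beta/\gamma>3$. Under exact tail assumptions they also state it with $\rho=1/2$ for $2<\beta/\gamma<3$, and with $\rho=\frac{\beta-\gamma}{\beta-\gamma+1}$ for $\beta/\gamma\le2$. These exponents are too large: Remark~\ref{rmk:counter} gives a Bernoulli counterexample in each of the three ranges. We show that the correct exponent under their hypotheses is $1-\max\{1,\gamma\}/\beta$.

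Our main aim is to solve the underlying problem with no assumption on the tails beyond integrability, and no assumption on the sign of $\bar\psi$ or of its mean. The smallest nondecreasing function that can replace the right hand side of \eqref{eq:ekp} is
\[
\omega(\delta)=\sup\Big\{\int\psi\,d\nu-\int\psi\,d\nu_\phi:\ \Delta(\nu)\le\delta\Big\}.
\]
Let $f=\bar\psi-\tau\int\psi\,d\nu_\phi$, and let $m$ be its martingale part, which differs from $f$ by a bounded coboundary. Under a mild regularity assumption, our first result, Theorem~\ref{thm:formula}, states that
\[
\omega(\delta)\sim\inf\Big\{\frac{\delta+u}{s}:\ s>0,\ u\ge0,\ \int e^{sm-u\tau}\,d\mu\le1\Big\}\qquad\text{as }\delta\to0.
\]
Thus, to first order, $\omega$ depends only on the joint distribution of $m$ and $\tau$.

Our second result, Theorem~\ref{thm:criterion}, shows that \eqref{eq:ekp} holds with a given $\rho$ if and only if two explicit tail estimates hold. Our third, Theorem~\ref{thm:constants}, gives the sharp constants in the following regimes.
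\begin{itemize}
\item[(a)] If $f\in L^2$ and $f\le C\sqrt\tau$, then $\omega(\delta)\sim\sqrt2\sigma\sqrt\delta$. So the constant of \cite{RS} requires neither SPR nor a third moment.
\item[(b)] If $f\le C\sqrt\tau$ and $\mu(f<-x)\sim cx^{-q}$ with $1<q<2$, then $\omega(\delta)$ is asymptotic to an explicit multiple of $\delta^{1-1/q}$.
\item[(c)] If $f\sim b\tau^\gamma$ with $b>0$ and $1/2<\gamma<1$, and $\mu(\tau>x)\sim cx^{-\beta}$, then $\omega(\delta)$ is asymptotic to an explicit multiple of $(\delta/\log(1/\delta))^{1-\gamma}$.
\end{itemize}
The transition from (a) to (c) occurs at $\gamma=1/2$ for every $\beta>1$, although the central limit theorem holds for all $\gamma<\beta/2$. We also obtain a sharp two-sided inequality (Corollary~\ref{cor:two}).

As in \cite{RS,ITT}, we pass from the pressure function to $\omega$ by convex duality. The relation between pressure asymptotics and Gaussian or stable tails, which lies behind (a) and (b), is due to Sarig \cite{S} for countable Markov shifts and observables bounded above; see \cite{BTT} for flows. The idea of comparing a perturbed Gibbs--Markov operator with its independent counterpart comes from \cite{AD,G2}, and the martingale decomposition is Gordin's \cite{Go}. For independent pairs $(m,\tau)$, the constraint in our formula is familiar from large deviations of renewal-reward processes \cite{Z}. The new step is a comparison in the two parameters $s,u$ that is accurate to $o(u)$ and needs only first moments, even when $f$ is unbounded above. It uses an explicit test function and no derivatives of the pressure.

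In Section~\ref{sec:appl} we apply the results to intermittent interval maps and their suspensions. There the equilibrium states form a segment, and we find the optimal bound for the Wasserstein distance from $\nu$ to that segment.

\section{Suspension flows over Gibbs--Markov maps with integrable roof}

\subsection{Thermodynamic formalism and the optimal modulus}

Let $T:Y\to Y$ be a topologically mixing one-sided Markov shift on a countable alphabet. Let $\tau:Y\to(0,\infty)$ satisfy $\inf\tau>0$, and let $F$ be the suspension semiflow with roof $\tau$. The induced version of a function $\psi$ on the suspension space is $\bar\psi(y)=\int_0^{\tau(y)}\psi(y,t)\,dt$. Each $F$-invariant probability measure $\nu$ corresponds to a unique $T$-invariant probability measure $\eta$ with $\int\tau\,d\eta<\infty$, called its lift, and conversely. By the formulas of Abramov and Kac,
\[
h_F(\nu)=\frac{h_T(\eta)}{\int\tau\,d\eta},\qquad \int\psi\,d\nu=\frac{\int\bar\psi\,d\eta}{\int\tau\,d\eta}.
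\]
We use the flow only through these formulas. Our results therefore also apply to tower maps, where $\tau$ is integer valued and $\bar\psi$ is a sum.

Fix a potential $\phi$ with $P(\phi)=0$ and an equilibrium state $\nu_\phi$ with lift $\mu$; they are specified in Section~\ref{sec:gm}. Given $\psi$, put
\[
\tau^*=\int\tau\,d\mu,\qquad \psi^*=\int\psi\,d\nu_\phi,\qquad f=\bar\psi-\psi^*\tau .
\]
Then $\int f\,d\mu=0$. Let $\M$ be the set of $T$-invariant probability measures for which $\tau$, $\bar\phi$ and $f$ are integrable. Throughout, $\nu$ ranges over the measures whose lift $\eta$ lies in $\M$. With $I(\eta)=-h_T(\eta)-\int\bar\phi\,d\eta$ we have
\begin{equation}\label{eq:lift}
\Delta(\nu)=\frac{I(\eta)}{\int\tau\,d\eta},\qquad \int\psi\,d\nu-\psi^*=\frac{\int f\,d\eta}{\int\tau\,d\eta}.
\end{equation}
For $\delta,s>0$ define
\begin{align*}
\omega(\delta)&=\sup\Big\{\int\psi\,d\nu-\psi^*:\Delta(\nu)\le\delta\Big\},\\
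\Lambda(s)&=\sup_\nu\Big\{s\Big(\int\psi\,d\nu-\psi^*\Big)-\Delta(\nu)\Big\}.
\end{align*}
So $\Lambda(s)=P(\phi+s\psi)-s\psi^*$. By \eqref{eq:lift}, $\omega$ depends on $\psi$ only through $f$, and we write $\omega_f$ when needed. Every $f$ of mean zero occurs, for instance with $\psi(y,t)=f(y)/\tau(y)$. Deviations below $\psi^*$ are described by $\omega_{-f}$.

\subsection{Gibbs--Markov maps and the standing assumptions}\label{sec:gm}

The letter $a$ denotes a cylinder of length one. Fix $\theta\in(0,1)$ and let $d_\theta(y,y')=\theta^{\min\{n\ge0:\,y_n\ne y_n'\}}$. For $w:Y\to\R$ let $D_aw$ be the Lipschitz constant of $w|_a$, and put
\[
\|w\|_a=\sup_a|w|+D_aw,\qquad \|w\|=\sup_a\|w\|_a,\qquad N(w)=\sum_a\mu(a)\|w\|_a .
\]
Let $\cB_\theta=\{w:\|w\|<\infty\}$. We assume that the invariant probability measure $\mu$ is \emph{Gibbs--Markov}. That is, it has full support, $\inf_a\mu(Ta)>0$, and its transfer operator is
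\[
Rw(y)=\sum_{Ty'=y}g(y')w(y'),\qquad\text{where }g>0\text{ and }\sup_aD_a\log g<\infty .
\]
We use two standard facts \cite[Chapter 4]{A}, \cite{AD}. First, $C^{-1}\mu(a)\le g\le C\mu(a)$ on $a$. Second, there is $\theta_1<1$ such that $\|R^nw-\int w\,d\mu\|\le C\theta_1^n\|w\|$ for $w\in\cB_\theta$. The first fact gives $\|g\|_a\le C\mu(a)$, and summing over inverse branches gives
\begin{equation}\label{eq:RN}
\|Rw\|\le CN(w),\qquad |R(w\xi)|_\infty\le CN(w)|\xi|_\infty .
\end{equation}

As in \cite{ITT}, we take $\bar\phi=\log g$, and we assume that this function is $\mu$-integrable. Adding a bounded coboundary to $\bar\phi$ changes nothing. Then $I\ge0$ and $I(\mu)=0$; see the proof of Lemma~\ref{lem:var}. Our assumptions on $\tau$ and $\psi$ are the following.
\begin{itemize}
\item[(A1)] $N(\tau)+N(f)<\infty$, and $f$ is not of the form $\chi\circ T-\chi$ with $\chi\in\cB_\theta$.
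\item[(A2)] There is $M>0$ such that, for each $a$, either $f\le M\sqrt\tau$ on $a$, or $D_af+D_a\tau\le M$.
\end{itemize}
The summability condition in (A1) is that of \cite{G1}. In the excluded case of a coboundary, $\omega=0$. Condition (A2) holds whenever $f$ is bounded above. It also holds, whatever the size of $f$, if $\sup_a(D_a\bar\psi+D_a\tau)<\infty$.

\begin{rmk}\label{rmk:ITT}
Hypotheses (GM0) and (GM1) of \cite{ITT} are as follows. The roof $\tau$ is unbounded and $\mu(\tau\ge x)\le cx^{-\beta}$ with $\beta>1$. Also $\psi^*>0$ and $\bar\psi=C_0-\psi_0$, where $\inf\psi_0>0$, $\psi_0\le C_1\tau^\gamma$ and $\beta-1<\gamma<\beta$. Finally, $D_aw\le C\inf_aw$ for $w=\tau$ and $w=\psi_0$. The last condition gives $N(w)\le C\int w\,d\mu<\infty$. Moreover $f=C_0-\psi_0-\psi^*\tau$ is bounded above and unbounded below. So (GM0) and (GM1) imply (A1) and (A2).
\end{rmk}

By \eqref{eq:RN}, the series $\chi=\sum_{n\ge1}R^nf$ converges in $\cB_\theta$. Put
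\[
m=f+\chi-\chi\circ T,\qquad \sigma^2=\frac1{\tau^*}\int m^2\,d\mu .
\]
Then $Rm=0$ and $m-f\in\cB_\theta$. By (A1) the continuous function $m$ is not identically zero, so $\sigma^2\in(0,\infty]$. If $f\in L^2(\mu)$, the functions $m\circ T^j$ are orthogonal, and
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{\tau^*}\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}f\circ T^j\Big)^2d\mu .
\end{equation}

\subsection{Key proposition}

For $s>0$ and $u\ge0$ let
\[
G(s,u)=\int e^{sm-u\tau}\,d\mu,\qquad U(s)=\inf\{u\ge0:G(s,u)\le1\},
\]
where $\inf\emptyset=\infty$. All the dynamical input for our theorems is contained in the next statement.

\begin{prop}\label{prop:key}
Assume (A1) and (A2). Either $\Lambda$ and $U$ are both identically infinite, or both are finite near $0$ and
\[
P(\phi+s\psi)-s\psi^*=\Lambda(s)\sim U(s)\qquad\text{as }s\to0^+.
\]
\end{prop}

\subsection{Main theorems}

Asymptotic statements about $\omega$ always refer to $\delta\to0^+$.

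\begin{thm}\label{thm:formula}
Assume (A1) and (A2), and let
\[
\Omega(\delta)=\inf\Big\{\frac{\delta+u}{s}:\ s>0,\ u\ge0,\ \int e^{sm-u\tau}\,d\mu\le1\Big\}.
\]
Either $\omega$ and $\Omega$ are both identically infinite, or both are finite and $\omega(\delta)\sim\Omega(\delta)$. In both cases
\begin{equation}\label{eq:jump}
\lim_{\delta\to0}\omega(\delta)=\inf\Big\{c>0:\int e^{s(f-c\tau)}\,d\mu<\infty\text{ for some }s>0\Big\}.
\end{equation}
\end{thm}

Formula \eqref{eq:jump} decides whether there is any modulus of continuity. The next result decides whether there is a H\"older one.

\begin{thm}\label{thm:criterion}
Assume (A1) and (A2). Let $0<\rho\le1/2$ and $q=1/(1-\rho)$. Then $\omega(\delta)=O(\delta^\rho)$ if and only if both of the following hold.
\begin{itemize}
\item[(i)] $\mu(|f|>x)=O(x^{-q})$ when $\rho<1/2$, and $f\in L^2(\mu)$ when $\rho=1/2$.
\item[(ii)] There are $c,C>0$ such that
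\[
\mu\big(f>z^\rho t^{1-\rho},\ \tau\le t\big)\le Ct^{-1}e^{-cz}\qquad\text{for all }1\le z\le t .
\]
\end{itemize}
If $f\le M\sqrt\tau$ on $Y$ for some $M$, then (ii) is automatic. The bound $\omega(\delta)=O(\delta^\rho)$ never holds with $\rho>1/2$.
\end{thm}

Condition (ii) limits the probability that one excursion of length at most $t$ produces a large gain. It has no counterpart in the limit laws for $f$.

For two of the three regimes below we assume
\begin{equation}\label{eq:right}
\int e^{s_0(f-M\sqrt\tau)}\,d\mu<\infty\qquad\text{for some }s_0,M>0 .
\end{equation}
This holds if $f\le M\sqrt\tau$, and also if the upper tail of $f$ decays exponentially.

\begin{thm}\label{thm:constants}
Assume (A1) and (A2).
\begin{itemize}
\item[(a)] If \eqref{eq:right} holds and $f\in L^2(\mu)$, then $\omega(\delta)\sim\sqrt2\,\sigma\sqrt\delta$.
\item[(b)] If \eqref{eq:right} holds and $\mu(f<-x)\sim cx^{-q}$ with $c>0$ and $1<q\le2$, then
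\[
\omega(\delta)\sim
\begin{cases}
\dfrac q{q-1}\Big(\dfrac{c\,\Gamma(2-q)}{\tau^*}\Big)^{1/q}\delta^{1-1/q}&\text{if }q<2,\\[3mm]
\Big(\dfrac{2c}{\tau^*}\,\delta\log(1/\delta)\Big)^{1/2}&\text{if }q=2.
\end{cases}
\]
\item[(c)] Let $\mu(\tau>x)\sim cx^{-\beta}$ with $c>0$ and $\beta>1$, and let $1/2<\gamma<1$. If $f/\tau^\gamma$ is bounded and tends to $b>0$ as $\tau\to\infty$, then
\[
\omega(\delta)\sim b\Big(\frac{\delta}{(\beta-1)\log(1/\delta)}\Big)^{1-\gamma}.
\]
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:global}
If $f\le C\tau$, then $\omega\le C$. In that case $\omega(\delta)=O(\delta^\rho)$ gives \eqref{eq:ekp} for all $\nu$, however large the deficit. Also, if $\nu_s$ is an equilibrium state of $\phi+s\psi$ with $s>0$, then no measure of deficit at most $\Delta(\nu_s)$ gives $\psi$ a larger integral. So $\nu_s$ attains the supremum defining $\omega(\Delta(\nu_s))$.
\end{rmk}

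We now specialise to the setting of \cite{ITT}.

\begin{cor}\label{cor:ITT}
Assume (GM0) and (GM1), as recalled in Remark~\ref{rmk:ITT}.
\begin{itemize}
\item[(a)] Inequality \eqref{eq:ekp} holds for all $\nu$ with $\rho=1-\max\{1,\gamma\}/\beta$. If $\mu(\tau>x)\asymp x^{-\beta}$ and $\psi_0\asymp\tau^\gamma$, it holds with no larger exponent.
\item[(b)] If $\gamma<1$ and $\mu(\tau>x)\sim cx^{-\beta}$ with $c>0$, then
\[
\omega(\delta)\sim\frac{\beta\psi^*}{\beta-1}\Big(\frac{c\,\Gamma(2-\beta)}{\tau^*}\Big)^{1/\beta}\delta^{1-1/\beta}.
\]
\end{itemize}
\end{cor}

\begin{rmk}\label{rmk:counter}
Corollary~\ref{cor:ITT} is incompatible with \cite[Theorems 2.8, 2.9 and 2.14]{ITT} (numbered as in the arXiv version). Here is a direct check that uses none of our results.

Let $1<\beta<2$ and $\beta-1<\gamma<1$. On the full shift with alphabet $\{1,2,\dots\}$ let $\tau(y)=y_0$, and let $\mu$ be the Bernoulli measure with $\mu(\tau\ge n)=n^{-\beta}$. Take $\bar\psi=C_0-\tau^\gamma$ with $C_0>\int\tau^\gamma\,d\mu$. Then $\psi^*>0$, and (GM0) and (GM1) hold. Let $\eta_n$ be the Bernoulli measure obtained by conditioning every symbol to be less than $n$, and let $\nu_n$ be the corresponding measure for the flow. Then $\int\tau\,d\eta_n\to\tau^*$, and
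\begin{gather*}
I(\eta_n)=-\log(1-n^{-\beta})\sim n^{-\beta},\\
\int f\,d\eta_n=\frac{1}{1-n^{-\beta}}\int_{\{\tau\ge n\}}(\psi^*\tau+\tau^\gamma-C_0)\,d\mu\sim\frac{\beta\psi^*}{\beta-1}\,n^{1-\beta}.
\end{gather*}
Thus $\int\psi\,d\nu_n-\psi^*$ is eventually positive, tends to $0$, and has order $\Delta(\nu_n)^{1-1/\beta}$. The exponent $1-1/\beta$ is smaller than both $1/2$ and $\frac{\beta-\gamma}{\beta-\gamma+1}$. Taking $\beta=6/5$ and $\gamma=3/10,\ 1/2,\ 4/5$ covers the three ranges of $\beta/\gamma$.

The discrepancy comes from the term $-\psi^*\tau$ in $f$, whose tail is heavier than that of $\bar\psi$. In \cite{ITT}, $p(s)=P(\phi+s\psi)$ is found by solving $\bar p(p(s),s)=0$, where $\bar p(u,s)$ is the induced pressure. Differentiating twice produces a term $p'(s)^2\,\partial_u^2\bar p$, which is absent from the computation of $p''$ there.
\end{rmk}

The square root inequality of \cite{ITT} does hold, with its constant and with absolute values, after a correction to its left hand side. Let
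\[
\kappa(\nu)=\tau^*\Big/\int\tau\,d\eta
\]
be the frequency of returns to the base under $\nu$, relative to that under $\nu_\phi$.

\begin{cor}\label{cor:two}
Suppose that $\tilde f=\bar\psi-\int\bar\psi\,d\mu$ satisfies (A1) in place of $f$, and that $|\bar\psi|\le M\sqrt\tau$. Let $\tilde\sigma^2$ be given by \eqref{eq:sigma} for $\tilde f$. Then, for either choice of sign,
\[
\sup_{\Delta(\nu)\le\delta}\ \pm\Big(\int\psi\,d\nu-\kappa(\nu)\int\psi\,d\nu_\phi\Big)\sim\sqrt2\,\tilde\sigma\sqrt\delta .
\]
\end{cor}

Here $\tilde\sigma^2$ is the variance used in \cite[Theorem 2.8]{ITT}. The hypotheses of that theorem give $3\gamma<\beta<\gamma+1$, hence $\gamma<1/2$ and $|\bar\psi|\le M\sqrt\tau$.

\section{Proof of Proposition~\ref{prop:key}}

We assume (A1) and (A2) in this section and the next. Integrals with no measure indicated are taken with respect to $\mu$. Since $m-f$ is a bounded coboundary, \eqref{eq:lift} gives
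\begin{equation}\label{eq:root}
\Lambda(s)\le u\quad\Longleftrightarrow\quad\int(sm-u\tau)\,d\eta\le I(\eta)\ \text{ for all }\eta\in\M .
\end{equation}
The first lemma lets us check this condition with a test function. It is a form of the variational principle for $g$-measures \cite{L,W}. We give the proof because our potentials need not have bounded variations.

\begin{lemma}\label{lem:var}
Let $v$ be continuous with $|v|\le C(\tau+|f|)$, and let $h\in\cB_\theta$ with $\inf h>0$.
\begin{itemize}
\item[(i)] If $R(e^vh)\le h$, then $\int v\,d\eta\le I(\eta)$ for all $\eta\in\M$.
\item[(ii)] If $v$ is bounded above and $R(e^vh)\ge\lambda h$ for some $\lambda>1$, then $\int v\,d\eta>I(\eta)$ for some $\eta\in\M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta\in\M$. Since $\log g\in L^1(\eta)$, we have $-\sum_a\eta(a)\log\mu(a)<\infty$. So the generating partition $\{a\}$ has finite $\eta$-entropy. Let $g_\eta(y)=\eta(y_0\mid y_1,y_2,\dots)$. Then $h_T(\eta)=-\int\log g_\eta\,d\eta$, and hence
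\[
I(\eta)=\int\log(g_\eta/g)\,d\eta .
\]
In particular $I(\mu)=0$. By invariance and Jensen's inequality,
\[
\int v\,d\eta-I(\eta)=\int\log\frac{g\,e^vh}{g_\eta\,h\circ T}\,d\eta\le\log\int\frac{g\,e^vh}{g_\eta\,h\circ T}\,d\eta\le\log\int\frac{R(e^vh)}h\,d\eta .
\]
The last step is obtained by conditioning on $Ty$. This proves (i). The case $v=0$, $h=1$ gives $I\ge0$.

For (ii), put $g'=ge^vh/(R(e^vh)\circ T)$. This function is positive and continuous, and it sums to $1$ over the preimages of each point. There is $C'\ge1$ with $g'\le C'\mu(a)$ on each $a$. The transfer operator $R'$ with weight $g'$ therefore preserves bounded continuous functions.

Consider the probability measures $\eta$ with $\eta(T^{-n}a)\le C'\mu(a)$ for all $a$ and all $n\ge0$. They form a convex, closed and tight set containing $\mu$. The dual of $R'$ preserves this set, because $R'1_a\le C'\mu(a)$ and $R'(w\circ T)=w$. By the Schauder--Tychonoff theorem it has a fixed point $\eta$ there. This measure is $T$-invariant and has $g_\eta=g'$. It lies in $\M$, by (A1), the integrability of $\log g$ and the bound $\eta(a)\le C'\mu(a)$. Finally,
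\[
\int v\,d\eta-I(\eta)=\int\log\frac{R(e^vh)}h\,d\eta\ge\log\lambda>0 .\qedhere
\]
\end{proof}

Let $E(x)=e^x-1-x\ge0$. Since $\int m=0$,
\begin{equation}\label{eq:E}
G(s,u)=1-u\tau^*+\int E(sm-u\tau).
\end{equation}
The function $G$ is nonincreasing in $u$. If $U(s)<\infty$, then $G(s,U(s))\le1$ by monotone convergence. Therefore
\begin{equation}\label{eq:Utest}
U(s)\le u\quad\Longleftrightarrow\quad\int E(sm-u\tau)\le u\tau^* .
\end{equation}

\begin{lemma}\label{lem:U}
The functions $U(s)/s$ and $\Lambda(s)/s$ are nondecreasing, and
\[
\liminf_{s\to0}U(s)/s^2\ge\sigma^2/2 .
\]
\end{lemma}

\begin{proof}
For $\Lambda$, use the definition and $\Delta\ge0$. For $U$, use Jensen's inequality $G(ts,tu)\le G(s,u)^t$, $0<t<1$. Along a sequence $s\to0$ on which $U(s)/s^2$ has a finite limit, $s^{-2}E(sm-U(s)\tau)\to m^2/2$ pointwise. The last claim follows from \eqref{eq:Utest} and Fatou's lemma.
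\end{proof}

We now construct the test function. The truncation $v\wedge k=\min\{v,k\}$ is needed because $G(s,u)$ may be very large, or infinite, for $u$ slightly below $U(s)$.

\begin{lemma}\label{lem:test}
For each $K>1$ there is $k_0\ge1$ with the following property. Let $s^2/K\le u\le Ks$ and $k\in[k_0,\infty]$, and put
\[
v=sm-u\tau,\qquad J_k=\int e^{v\wedge k}.
\]
Suppose that $k=k_0$ or $J_k\le1+u$. Then, for small $s$, there is $h\in\cB_\theta$ with $h\ge1/2$ and
\[
\Big|\frac{R(e^{v\wedge k}h)}h-J_k\Big|_\infty=o(u)\qquad\text{as }s\to0,
\]
uniformly in $u$ and $k$.
\end{lemma}

\begin{proof}
Constants may depend on $K$. Put $n_a=\|m\|_a+K\|\tau\|_a$, so that $\|v\|_a\le sn_a$. By (A1) and dominated convergence,
\[
\eps(s):=\sum_a\mu(a)\,n_a\min\{1,sn_a\}\longrightarrow0\qquad\text{as }s\to0 .
\]
On cylinders satisfying the first alternative in (A2) we have $m\le M'\sqrt\tau$ for a fixed $M'$. There
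\[
v\le sM'\sqrt\tau-s^2\tau/K\le KM'^2/4 .
\]
Take $k_0=\max\{1,KM'^2/4\}$, and let $B$ be the union of the cylinders $a$ with $\sup_av>k_0$. Each $a\subset B$ has $sn_a\ge1$. It also satisfies the second alternative in (A2), so $D_av\le Cs\le1$ for small $s$. Write
\[
w:=e^{v\wedge k}-1=v+r_1+r_2,
\]
where
\[
r_1=1_{Y\setminus B}\,E(v)-1_B(1+v),\qquad r_2=1_B\,e^{v\wedge k}.
\]

\textbf{The term $r_1$.} For $x\le k_0$ we have $|E'(x)|\le C\min\{1,|x|\}$. Hence $\|E(v)\|_a\le Csn_a\min\{1,sn_a\}$ for $a\not\subset B$. For $a\subset B$ we have $\|1+v\|_a\le2sn_a$ and $\min\{1,sn_a\}=1$. Summing gives
\[
N(r_1)\le Cs\,\eps(s),\qquad \mu(B)\le s\,\eps(s).
\]

\textbf{The term $r_2$.} Since $D_a(v\wedge k)\le1$ for $a\subset B$, we have $N(r_2)\le2e\int r_2$. If $k=k_0$, then $\int r_2\le e^{k_0}\mu(B)$. If $J_k\le1+u$, then
\[
\int r_2=J_k-1+u\tau^*-\int r_1\le(1+\tau^*)u+N(r_1).
\]
In both cases $N(r_2)\le C(u+s\,\eps(s))$.

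\textbf{The test function.} These bounds give $N(w)\le Cs$. Because $Rm=0$, we have $Rw=-uR\tau+Rr_1+Rr_2$. So \eqref{eq:RN} gives the better bound $\|Rw\|\le C(u+s\,\eps(s))$. Put
\[
\xi=\sum_{n\ge1}\Big(R^nw-\int w\Big),\qquad h=1+\xi .
\]
Then $\|\xi\|\le C(u+s\,\eps(s))$, so $h\ge1/2$ for small $s$. Using $\xi-R\xi=Rw-\int w$ and $J_k=1+\int w$, we get
\[
R\big((1+w)h\big)=J_kh+R(w\xi)-\xi\int w .
\]
By \eqref{eq:RN} and $s^2\le Ku$, the last two terms are bounded by
\[
CN(w)\|\xi\|\le Cs\,(u+s\,\eps(s))\le C(s+K\eps(s))\,u .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $\eps\in(0,1/4)$. By Lemma~\ref{lem:U}, every large $K$ satisfies $U(s)\ge2s^2/K$ for small $s$. Fix such a $K$. By Fatou's lemma, $\int\tau e^{sm-Ks\tau}\ge\tau^*/2$ for small $s$. Since $e^{-u\tau}-e^{-u'\tau}\ge(u'-u)\tau e^{-u'\tau}$, it follows that
\begin{equation}\label{eq:slope}
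G(s,u)\ge G(s,u')+(u'-u)\tau^*/2\qquad\text{for }0\le u<u'\le Ks .
\end{equation}

\textbf{Lower bound.} Let $U_K=\min\{U(s),Ks\}$ and $u=(1-2\eps)U_K$. For small $s$ we have $s^2/K\le u\le Ks$. As $G(s,(1-\eps)U_K)>1$, \eqref{eq:slope} gives
\[
G(s,u)>1+\eps'u,\qquad\text{where }\eps'=\min\{1,\eps\tau^*/2\}.
\]
The function $k\mapsto J_k$ is continuous on $[k_0,\infty)$ and increases to $G(s,u)$. If $J_{k_0}\ge1+\eps'u$, take $k=k_0$. Otherwise take a finite $k$ with $J_k=1+\eps'u$. In both cases Lemma~\ref{lem:test} applies, and for small $s$ it gives
\[
R(e^{v\wedge k}h)\ge(1+\eps'u/2)\,h .
\]
By Lemma~\ref{lem:var}(ii), some $\eta\in\M$ satisfies $\int v\,d\eta\ge\int v\wedge k\,d\eta>I(\eta)$. By \eqref{eq:root},
\begin{equation}\label{eq:lower}
\Lambda(s)>(1-2\eps)\min\{U(s),Ks\}\qquad\text{for small }s .
\end{equation}
If $U\equiv\infty$, then since $K$ is arbitrarily large and $\Lambda(s)/s$ is nondecreasing, $\Lambda\equiv\infty$.

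\textbf{Upper bound.} If $U\not\equiv\infty$, Lemma~\ref{lem:U} lets us choose $K$ so large that also $U(s)\le Ks/2$ for small $s$. Take $u=(1+\eps)U(s)$. By \eqref{eq:slope},
\[
G(s,u)\le1-\eps\tau^*U(s)/2 .
\]
Lemma~\ref{lem:test} with $k=\infty$ gives $R(e^vh)\le h$ for small $s$. By Lemma~\ref{lem:var}(i) and \eqref{eq:root}, $\Lambda(s)\le(1+\eps)U(s)$. Together with \eqref{eq:lower}, this proves $\Lambda\sim U$.
\end{proof}

\section{Estimates for the function $U$}

We now estimate $U$ by means of \eqref{eq:Utest}. Let $Q(x)=\min\{|x|,x^2\}$. Then $Q(x+y)\le4Q(x)+4Q(y)$, and $E\le CQ$ on $(-\infty,4]$. For integrable $w$, dominated convergence gives $\int Q(tw)=o(t)$ as $t\to0$. Hence, with $v=sm-u\tau$,
\begin{equation}\label{eq:bulk}
\int_{\{v\le4\}}E(v)\le C\int Q(sm)+o(u)\qquad\text{as }u\to0,
\end{equation}
where $C$ is an absolute constant. We also use that $E(x)\ge1/e$ for $|x|\ge1$, and that $e^x/4\le E(x)\le e^x$ for $x\ge1$.

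\subsection{Power bounds}

\begin{lemma}\label{lem:power}
Let $1<q\le2$ and $\rho=1-1/q$. Then $U(s)=O(s^q)$ as $s\to0$ if and only if conditions (i) and (ii) of Theorem~\ref{thm:criterion} hold.
\end{lemma}

\begin{proof}
Write $v=sm-As^q\tau$. By \eqref{eq:Utest}, $U(s)=O(s^q)$ means that for some $A>0$,
\begin{equation}\label{eq:A}
\int E(v)\le A\tau^*s^q\qquad\text{for all small }s .
\end{equation}

\textbf{Necessity.} By \eqref{eq:A}, $\mu(|v|>1)=O(s^q)$. By Markov's inequality, $\mu(As^q\tau>1)=O(s^q)$. Hence $\mu(|m|>2/s)=O(s^q)$, and so $\mu(|f|>x)=O(x^{-q})$. If $q=2$, Lemma~\ref{lem:U} also gives $\sigma^2<\infty$. This proves (i).

Choose $\eps\in(0,1)$ such that \eqref{eq:A} holds for $s\le\eps$ and $A\eps^{q-1}\le1/4$. Given $1\le z\le t$, take $s=\eps(z/t)^{1/q}$. On the set $Z=\{f>z^\rho t^{1/q},\ \tau\le t\}$ we have
\[
v\ge\eps z-A\eps^qz-|m-f|_\infty\ge\eps z/2\ge1,
\]
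provided that $z$ exceeds a constant $z_0$. For such $z$, \eqref{eq:A} gives
\[
\mu(Z)\le4A\tau^*s^qe^{-\eps z/2}\le Ct^{-1}e^{-\eps z/4}.
\]
For $z\le z_0$ we have $\mu(Z)\le\mu(f>t^{1/q})\le C/t$. This proves (ii).

\textbf{Sufficiency.} Condition (i) gives $\int Q(sm)=O(s^q)$. This is clear if $q=2$. If $q<2$, then
\[
\int Q(sm)=\int_0^\infty Q'(x)\,\mu(|m|>x/s)\,dx\le Cs^q\int_0^\infty\min\{x,1\}\,x^{-q}\,dx .
\]
With $c$ as in (ii), fix $A_0\ge2$ such that $c(A_0/2)^{1/(q-1)}\ge2$. Let $A\ge A_0$, and let $s|m-f|_\infty\le1$. The set $\{v>4\}$ is covered by the sets
\[
Z_j=\{v>4,\ j<sf\le j+1\},\qquad j\ge3 .
\]
Put $t_j=2j/(A_0s^q)$ and $z_j=j(A_0/2)^{1/(q-1)}$. On $Z_j$ we have $0<v\le sm\le j+2\le2j$, so $\tau\le t_j$. Also $z_j^\rho t_j^{1-\rho}=j/s$, and $1\le z_j\le t_j$ for all $j$ once $s$ is small. By (ii),
\[
\int_{\{v>4\}}E(v)\le\sum_{j\ge3}e^{j+2}\,Ct_j^{-1}e^{-2j}=O(s^q).
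\]
With \eqref{eq:bulk}, this gives $\limsup_{s\to0}s^{-q}\int E(v)\le C'$, where $C'$ does not depend on $A\ge A_0$. Any such $A$ with $A\tau^*>C'$ satisfies \eqref{eq:A}.
\end{proof}

\subsection{Exact asymptotics}

\begin{lemma}\label{lem:light}
Assume \eqref{eq:right}. If $f\in L^2(\mu)$, then $U(s)\sim\sigma^2s^2/2$. If $\mu(f<-x)\sim cx^{-q}$ with $c>0$, then
\[
U(s)\sim\frac{c\,\Gamma(2-q)}{(q-1)\tau^*}\,s^q\quad(1<q<2),\qquad U(s)\sim\frac c{\tau^*}\,s^2\log(1/s)\quad(q=2).
\]
\end{lemma}

\begin{proof}
Let $L(s)=\int_{\{sm\le1\}}E(sm)$. We first prove that $U\sim L/\tau^*$. We have $L(s)\le C\int Q(sm)=o(s)$, and $\liminf L(s)/s^2>0$ by Fatou's lemma. Fix $\lambda>0$, and put $u=\lambda L(s)/\tau^*$ and $v=sm-u\tau$. Then $s^2=O(u)$. By \eqref{eq:Utest}, applied with $\lambda>1$ and with $\lambda<1$, it suffices to show that
\begin{equation}\label{eq:L}
\int E(v)=L(s)+o(u).
\end{equation}

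On $\{sm\le1\}$ use the identity
\[
E(v)=E(sm)+E(-u\tau)+(e^{sm}-1)(e^{-u\tau}-1).
\]
We know that $\int E(-u\tau)=o(u)$. The last term is at most $u\tau|e^{sm}-1|$ in absolute value, so its integral over $\{sm\le1\}$ is $o(u)$ by dominated convergence.

On $\{sm>1\}$ we have $E(v)\le e^v+E(-u\tau)$. Let $X=m-M\sqrt\tau$, so that $e^{s_0X}$ is integrable. Then $m^+\le X^++M\sqrt\tau$ lies in $L^2(\mu)$, and hence $\mu(sm>1)=o(s^2)$. Also $v\le sX+M^2s^2/(4u)\le sX+C$. Therefore
\[
\int_{\{sm>1\}}e^v\le C\mu(sm>1)+C\int_{\{sX>1\}}e^{sX}=o(s^2)+O(e^{-s_0/s})=o(u).
\]
This proves \eqref{eq:L}.

If $f\in L^2(\mu)$, dominated convergence gives $L(s)\sim\frac12s^2\int m^2$. In the other case let $H(x)=\mu(m<-x)$. Since $m-f$ is bounded, $H(x)\sim cx^{-q}$. Since $m^+\in L^2(\mu)$,
\[
L(s)=s\int_0^\infty(1-e^{-sx})H(x)\,dx+O(s^2).
\]
For $q<2$, substitute $t=sx$ and use dominated convergence, together with
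\[
\int_0^\infty(1-e^{-t})\,t^{-q}\,dt=\frac{\Gamma(2-q)}{q-1}.
\]
For $q=2$, the ranges $x\le1$ and $x\ge1/s$ contribute $O(s^2)$. Between them $1-e^{-sx}=sx+O(s^2x^2)$, which gives $L(s)\sim cs^2\log(1/s)$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Under the assumptions of Theorem~\ref{thm:constants}(c),
\[
U(s)\sim\gamma\,(bs)^{1/\gamma}\Big(\frac{\gamma(1-\gamma)}{(\beta-1)\log(1/s)}\Big)^{(1-\gamma)/\gamma}.
\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and put
\[
V=\frac\lambda\gamma\log(1/s),\qquad t=\Big(\frac V{(1-\gamma)bs}\Big)^{1/\gamma},\qquad u=\frac{\gamma V}{(1-\gamma)t}.
\]
Then $u$ is the expression in the statement with $\lambda$ in place of $\beta-1$. So it suffices to show that, for small $s$, we have $U(s)\le u$ if $\lambda<\beta-1$, and $U(s)>u$ if $\lambda>\beta-1$. Note that
\[
u=s^{1/\gamma+o(1)},\qquad t=u^{-1+o(1)},\qquad e^V=u^{-\lambda+o(1)}.
\]
The function
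\begin{equation}\label{eq:profile}
x\mapsto bsx^\gamma-ux=\frac V{1-\gamma}\big((x/t)^\gamma-\gamma x/t\big)
\end{equation}
has maximum $V$, attained at $x=t$. For every $\eps>0$ we have $|m-b\tau^\gamma|\le\eps\tau^\gamma+C_\eps$. Let $v=sm-u\tau$.

Suppose that $\lambda<\beta-1$. By \eqref{eq:profile}, $\sup v\le(1+o(1))V$. On $\{v>4\}$ we have $\tau\ge C^{-1}s^{-1/\gamma}$, so $\mu(v>4)\le u^{\beta+o(1)}$. Hence
\[
\int_{\{v>4\}}E(v)\le u^{\beta-\lambda+o(1)}=o(u).
\]
Choose $q$ with $1/\gamma<q<\min\{2,\beta/\gamma\}$. Then $\int Q(sm)\le s^q\int|m|^q=o(u)$. By \eqref{eq:bulk}, $\int E(v)=o(u)$, and so $U(s)\le u$.

Suppose that $\lambda>\beta-1$, and choose $\eps>0$ with $(1-\eps)\lambda>\beta-1$. By \eqref{eq:profile} there is $\eps'>0$ such that, for small $s$, $v\ge(1-\eps)V$ on $\{t<\tau\le(1+\eps')t\}$. This set has measure comparable to $t^{-\beta}$. Thus
\[
\int E(v)\ge u^{\beta-(1-\eps)\lambda+o(1)}>u\tau^*
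\]
for small $s$, and so $U(s)>u$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{From the pressure to the modulus}

For $A:(0,\infty)\to[0,\infty]$ put
\[
A^\#(\delta)=\inf_{s>0}\frac{\delta+A(s)}s .
\]
Thus $\Omega=U^\#$. The next lemma is the duality between pressure and restricted pressure used in \cite[Section 5]{RS}, in a form that needs no differentiability.

\begin{lemma}\label{lem:dual}
The function $\omega$ is nonnegative, nondecreasing and concave, and $\omega=\Lambda^\#$.
\end{lemma}

\begin{proof}
Since entropy is affine, the pairs $(\Delta(\nu),\int\psi\,d\nu-\psi^*)$ form a convex set containing $(0,0)$. This gives the first three properties. The definition of $\Lambda$ gives $\omega\le\Lambda^\#$.

Suppose that $\omega(\delta)<\infty$. By concavity $\omega$ is finite everywhere, and it has a supporting line at $\delta$ with some slope $t\ge0$. If $1/s>t$, then for every $\nu$,
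\[
\int\psi\,d\nu-\psi^*-\Delta(\nu)/s\le\omega(\delta)-t\delta .
\]
Hence $(\delta+\Lambda(s))/s\le\omega(\delta)+(1/s-t)\delta$. Now let $1/s$ decrease to $t$.
\end{proof}

\begin{lemma}\label{lem:transform}
Let $A,B:(0,\infty)\to(0,\infty]$ be finite near $0$, with $A(s)/s$ and $B(s)/s$ nondecreasing. Let $q>1$. The following hold as $s,\delta\to0$.
\begin{itemize}
\item[(i)] $\lim A^\#(\delta)=\lim A(s)/s$. If $A\sim B$, then $A^\#\sim B^\#$.
\item[(ii)] $A^\#(\delta)=O(\delta^{1-1/q})$ if and only if $A(s)=O(s^q)$.
\item[(iii)] If $A(s)\sim cs^q(\log(1/s))^j$ with $c>0$ and $j\in\R$, then
\[
A^\#(\delta)\sim\frac q{q-1}\big((q-1)c\big)^{1/q}\Big(\frac{\log(1/\delta)}q\Big)^{j/q}\delta^{1-1/q}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\ell=\inf_sA(s)/s=\lim_{s\to0}A(s)/s$ and fix $s_0>0$. Both $A^\#(\delta)$ and the same infimum restricted to $s\le s_0$ tend to $\ell$. If $\ell=0$, they coincide for small $\delta$, because the terms with $s>s_0$ are at least $A(s_0)/s_0>0$. So they are asymptotic to each other in all cases. The same holds for $B$. Since $s_0$ is arbitrarily small, the claim follows.

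(ii) If $A(s)=O(s^q)$, take $s=\delta^{1/q}$. Conversely, if $A^\#(\delta)<C\delta^{1-1/q}$, choose $s'$ with $(\delta+A(s'))/s'\le C\delta^{1-1/q}$. Then $s'\ge s:=\delta^{1/q}/C$, and so $A(s)/s\le A(s')/s'\le C(Cs)^{q-1}$.

(iii) Put $s_\delta=\delta^{1/q}(q^{-1}\log(1/\delta))^{-j/q}$. Then $A(xs_\delta)/\delta\to cx^q$, locally uniformly in $x>0$, and
\[
\frac{s_\delta}\delta A^\#(\delta)=\inf_{x>0}\frac{1+A(xs_\delta)/\delta}x .
\]
Terms with $x\le1/X$ are at least $X$. Terms with $x\ge X$ are at least $A(Xs_\delta)/(X\delta)$, which tends to $cX^{q-1}$. So the infimum can be restricted to a fixed compact interval, and it tends to
\[
\inf_{x>0}\frac{1+cx^q}x=\frac q{q-1}\big((q-1)c\big)^{1/q}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:formula}--\ref{thm:constants} and their corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We have $\omega=\Lambda^\#$ and $\Omega=U^\#$. So the first statement follows from Proposition~\ref{prop:key} and Lemmas~\ref{lem:U} and~\ref{lem:transform}(i). They also give $\lim\omega(\delta)=\ell:=\lim U(s)/s\in[0,\infty]$.

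If $c>\ell$, then $G(s,cs)\le1$ for small $s$. Conversely, suppose that $c>0$ and $G(s_0,cs_0)<\infty$. By convexity, $E(sx)/s\le E(s_0x)/s_0$ for $s\le s_0$. Dominated convergence gives $\int E(s(m-c\tau))=o(s)$, so $\ell\le c$ by \eqref{eq:Utest}. Since $m-f$ is bounded, this proves \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:formula} and Lemma~\ref{lem:transform}(ii), for each $q>1$ the bounds $\omega(\delta)=O(\delta^{1-1/q})$ and $U(s)=O(s^q)$ are equivalent. Lemma~\ref{lem:power} characterises the latter for $q\le2$, and Lemma~\ref{lem:U} excludes it for $q>2$.

Suppose that $f\le M\sqrt\tau$. For $1\le z\le t$ we have $z^\rho t^{1-\rho}\ge\sqrt{zt}$. So the set in (ii) is empty when $z\ge M^2$. Otherwise it is contained in $\{\tau>t/M^2\}$, which has measure at most $M^2\tau^*/t$. Hence (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
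Apply Lemma~\ref{lem:transform}(iii) to the asymptotics of $U$, and use $\omega\sim U^\#$. Lemma~\ref{lem:light} gives (a) and (b). Lemma~\ref{lem:heavy}, with $q=1/\gamma$ and $j=-(1-\gamma)/\gamma$, gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ITT}]
Let $q=\beta/\max\{1,\gamma\}$. Then $1<q<2$, because $\beta<\gamma+1\le2\max\{1,\gamma\}$. The function $f=C_0-\psi_0-\psi^*\tau$ is bounded above, and $\mu(|f|>x)=O(x^{-q})$. Under the extra assumptions in (a), $\mu(|f|>x)\asymp x^{-q}$. So (a) follows from Theorem~\ref{thm:criterion} and Remark~\ref{rmk:global}. In (b) we have $\mu(f<-x)\sim c(\psi^*)^\beta x^{-\beta}$, and Theorem~\ref{thm:constants}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
We have $\int\psi\,d\nu-\kappa(\nu)\psi^*=\int\tilde f\,d\eta\big/\int\tau\,d\eta$, so the two suprema are $\omega_{\pm\tilde f}(\delta)$. Since $|\tilde f|\le C\sqrt\tau$, both $\tilde f$ and $-\tilde f$ lie in $L^2(\mu)$ and satisfy (A2) and \eqref{eq:right}. Apply Theorem~\ref{thm:constants}(a).
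\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Intermittent interval maps}

For $0<\alpha<1$ consider the map of Liverani, Saussol and Vaienti \cite{LSV},
\[
S(x)=\begin{cases}x(1+2^\alpha x^\alpha)&\text{if }0\le x\le1/2,\\2x-1&\text{if }1/2<x\le1.\end{cases}
\]
Let $\phi=-\log S'$. The deficit $\Delta(\nu)=\int\log S'\,d\nu-h(\nu)$ is the defect in Pesin's entropy formula. It vanishes on the segment $\cE$ joining the absolutely continuous invariant probability measure $\nu_\phi$ to the point mass $\nu_0$ at $0$. For $0<\zeta\le1$ let
\[
W_\zeta(\nu,\nu')=\sup\Big\{\int\psi\,d\nu-\int\psi\,d\nu':\ |\psi(x)-\psi(x')|\le|x-x'|^\zeta\Big\}.
\]
Thus $W_1$ is the usual Wasserstein distance. Put
\[
w_1(\delta)=\begin{cases}\delta^{1/2}&\text{if }\alpha<1/2,\\(\delta\log(1/\delta))^{1/2}&\text{if }\alpha=1/2,\\\delta^{1-\alpha}&\text{if }\alpha>1/2,\end{cases}
\qquad w_2(\delta)=\Big(\frac\delta{\log(1/\delta)}\Big)^{\zeta/\alpha}.
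\]

\begin{thm}\label{thm:LSV}
Let $0<\alpha<1$ and $0<\zeta\le1$. With $\nu$ ranging over all $S$-invariant probability measures,
\[
\sup_{\Delta(\nu)\le\delta}\ \inf_{\nu'\in\cE}W_\zeta(\nu,\nu')\asymp w_1(\delta)+w_2(\delta)\qquad\text{as }\delta\to0 .
\]
In particular, the optimal rate for $W_1$ is $w_1$.
\end{thm}

\begin{proof}
\textbf{Inducing.} We use the following standard facts \cite{LSV,Y,G1}. The first return map $T=S^\tau$ to $Y=(1/2,1]$ is a full branch Gibbs--Markov map with cylinders $\{\tau=n\}$, and $T'\ge2$. For its absolutely continuous invariant probability measure $\mu$, the function $\log g$ differs from $\bar\phi$ by a bounded coboundary, and $\sup_aD_a\log g<\infty$ for $\theta\ge1/2$. Let $x_0=1$, and let $x_{n+1}$ be the preimage of $x_n$ under the left branch. Then, for some $c>0$,
\begin{equation}\label{eq:LSVtail}
x_n\sim\tfrac12(\alpha n)^{-1/\alpha},\qquad \mu(\tau>x)\sim cx^{-1/\alpha}.
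\end{equation}
If $\tau(y)=n$, then $S^jy\in(x_{n-j+1},x_{n-j}]$ for $1\le j\le n$.

Take $\theta=2^{-\zeta}$ and $\gamma=\max\{1/2,1-\zeta/\alpha\}$. For $y,y'\in a$ and $j\le\tau(a)$ we have $|S^jy-S^jy'|\le|Ty-Ty'|$, because $S'\ge1$. Hence every $\zeta$-H\"older function $\psi$ satisfies
\begin{equation}\label{eq:LSVind}
D_a\bar\psi\le C\tau(a),\qquad|\bar\psi-\psi(0)\tau|\le C\tau^\gamma .
\end{equation}
In particular $N(\bar\psi)<\infty$. All induced functions below are $O(\tau)$. So they define the same class $\M$, and $\omega_{f_1+f_2}\le\omega_{f_1}+\omega_{f_2}$. Coboundaries have $\omega=0$ and can be ignored in upper bounds.

Every invariant $\nu\ne\nu_0$ equals $t\nu'+(1-t)\nu_0$, where $0<t\le1$ and $\nu'$ has a lift in $\M$. Moreover $\Delta(\nu)=t\Delta(\nu')$. If $\psi$ is bounded, $\psi(0)\le\psi^*$ and $\Delta(\nu)\le\delta$, concavity gives
\begin{equation}\label{eq:atom}
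\int\psi\,d\nu-\psi^*\le t\,\omega_f(\delta/t)\le\omega_f(\delta).
\end{equation}
The resulting bound is trivially true for $\nu=\nu_0$ as well.

\textbf{Upper bound.} Let $\Delta(\nu)\le\delta\le1/2$ and $\kappa(\nu)=\nu(Y)/\nu_\phi(Y)$. The observable $1_Y/\nu_\phi(Y)$ has $f=\tau^*-\tau$. By \eqref{eq:atom} and Theorem~\ref{thm:constants}(a),(b),
\begin{equation}\label{eq:kappa}
\kappa(\nu)\le1+Cw_1(\delta).
\end{equation}

Let $\psi$ be $\zeta$-H\"older with $\psi(0)=0$. The observable $\psi-\psi^*1_Y/\nu_\phi(Y)$ has mean zero and vanishes at $0$. Its induced version $\tilde f$ satisfies $|\tilde f|\le b\tau^\gamma$ for some $b>0$. If $\gamma=1/2$, then $\omega_{\pm\tilde f}=O(\sqrt\delta)$ by Theorem~\ref{thm:constants}(a).

If $\gamma>1/2$, write $\pm\tilde f=f_1+f_2$ with $f_1=b(\tau^\gamma-\int\tau^\gamma\,d\mu)$. Since $f_1$ and $\tau$ are constant on cylinders, Theorem~\ref{thm:constants}(c) gives $\omega_{f_1}\asymp w_2$. The function $f_2$ is bounded above, and it lies in $L^q(\mu)$ for some $q\in(1/\gamma,2)$. By Theorem~\ref{thm:criterion}, $\omega_{f_2}=O(\delta^{1-1/q})=o(w_2)$. In both cases \eqref{eq:atom} yields
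\[
\Big|\int\psi\,d\nu-\kappa(\nu)\psi^*\Big|\le C_\psi\,(w_1+w_2)(\delta).
\]

Let $\hat\nu\in\cE$ give weight $\min\{\kappa(\nu),1\}$ to $\nu_\phi$. By \eqref{eq:kappa} and the last display, the continuous linear functionals
\[
\psi\mapsto\frac{\int\psi\,d\nu-\int\psi\,d\hat\nu}{(w_1+w_2)(\delta)},\qquad 0<\delta\le1/2,\quad\Delta(\nu)\le\delta,
\]
are pointwise bounded on the Banach space of $\zeta$-H\"older functions vanishing at $0$. By the uniform boundedness principle, $W_\zeta(\nu,\hat\nu)\le C(w_1+w_2)(\delta)$.

\textbf{Lower bound.} If $\psi$ is $\zeta$-H\"older and $\psi(0)\le\psi^*$, then $\int\psi\,d\nu'\le\psi^*$ for all $\nu'\in\cE$. So the supremum in the theorem is at least a constant times $\omega_f(\delta)$. For $\psi(x)=x$, \eqref{eq:LSVind} gives $f=-\psi^*\tau+O(\tau^\gamma)$ with $\psi^*>0$. Hence $\omega_f\asymp w_1$ by Theorem~\ref{thm:constants}(a),(b). This suffices if $\zeta\ge\alpha/2$, since then $w_2=O(w_1)$.

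If $\zeta<\alpha/2$, take $\psi(x)=x^\zeta-c_0x$, with $c_0$ chosen so that $\psi^*=0$. By \eqref{eq:LSVtail}, $f/\tau^\gamma$ tends to a positive limit as $\tau\to\infty$. The oscillation of $f$ on cylinders is uniformly bounded, because the sums $\sum_k(x_k^\zeta-x_{k+1}^\zeta)$ and $\sum_k(x_k-x_{k+1})$ telescope. Write $f=f_1+f_2$, where $f_1$ is the $\mu$-average of $f$ on each cylinder and $f_2$ is bounded. Theorem~\ref{thm:constants} gives $\omega_{f_1}\asymp w_2$ and $\omega_{-f_2}=O(\sqrt\delta)=o(w_2)$. Since $\omega_f\ge\omega_{f_1}-\omega_{-f_2}$, the proof is complete.
\end{proof}

\subsection{Flows over intermittent interval maps}

Let $r:[0,1]\to(0,\infty)$ be H\"older, and consider the suspension semiflow over $S$ with roof $r$. For a function $\psi$ on the suspension space write $\check\psi(x)=\int_0^{r(x)}\psi(x,t)\,dt$. Take $\phi$ with $\check\phi=-\log S'$, and let $\nu_\phi$ be the absolutely continuous invariant probability measure of the flow. Let $\tau$, $\mu$ and $c$ be as in \eqref{eq:LSVtail}, and let $\bar r=\sum_{j<\tau}r\circ S^j$.

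\begin{prop}
Let $1/2<\alpha<1$. Suppose that $\check\psi$ is H\"older and that $d:=\psi^*r(0)-\check\psi(0)>0$. Then, with $\nu$ ranging over all flow invariant probability measures,
\[
\sup_{\Delta(\nu)\le\delta}\Big(\int\psi\,d\nu-\psi^*\Big)\sim\frac d{1-\alpha}\Big(\frac{c\,\Gamma(2-1/\alpha)}{\int\bar r\,d\mu}\Big)^\alpha\delta^{1-\alpha}.
\]
\end{prop}

\begin{proof}
Away from the periodic orbit over $0$, the flow is the suspension of $T$ with roof $\bar r$. That orbit has deficit $0$, and the average of $\psi$ along it is $\check\psi(0)/r(0)<\psi^*$. As in \eqref{eq:atom}, it does not affect the supremum. The function $f$ is induced from the H\"older function $\check\psi-\psi^*r$. By \eqref{eq:LSVind}, $N(\bar r)+N(f)<\infty$ and $f=-d\tau+O(\tau^\gamma)$ for some $\gamma<1$. So $f$ is bounded above and $\mu(f<-x)\sim cd^{1/\alpha}x^{-1/\alpha}$. Apply Theorem~\ref{thm:constants}(b) with roof $\bar r$ and $q=1/\alpha$.
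\end{proof}

The choice $r=1$ gives the sharp constant for the map $S$ itself, for every H\"older observable with $\psi(0)<\psi^*$.

\begin{thebibliography}{HKMM}

\bibitem[A]{A} J.~Aaronson, \emph{An Introduction to Infinite Ergodic Theory.} Math.\ Surveys and Monographs \textbf{50}, Amer.\ Math.\ Soc., 1997.

\bibitem[AD]{AD} J.~Aaronson, M.~Denker, \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps.} Stoch.\ Dyn.\ \textbf{1} (2001) 193--237.

\bibitem[BTT]{BTT} H.~Bruin, D.~Terhesiu, M.~Todd, \emph{Pressure function and limit theorems for almost Anosov flows.} Comm.\ Math.\ Phys.\ \textbf{382} (2021) 1--47.

\bibitem[CK]{CK} V.~Climenhaga, T.~Kumari, \emph{Effective uniqueness of the measure of maximal entropy in Ornstein's $\bar d$-metric.} arXiv:2608.21703.

\bibitem[Go]{Go} M.~I.~Gordin, \emph{The central limit theorem for stationary processes.} Dokl.\ Akad.\ Nauk SSSR \textbf{188} (1969) 739--741.

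\bibitem[G1]{G1} S.~Gou\"ezel, \emph{Central limit theorem and stable laws for intermittent maps.} Probab.\ Theory Related Fields \textbf{128} (2004) 82--122.

\bibitem[G2]{G2} S.~Gou\"ezel, \emph{Characterization of weak convergence of Birkhoff sums for Gibbs--Markov maps.} Israel J.\ Math.\ \textbf{180} (2010) 1--41.

\bibitem[HKMM]{HKMM} F.~Haydarov, S.~Kadyrov, M.~Makhmudov, K.~Mamayusupov, \emph{Effective intrinsic ergodicity for renewal-type potentials on $S$-gap shifts.} arXiv:2606.17031.

\bibitem[ITT]{ITT} G.~Iommi, D.~Terhesiu, M.~Todd, \emph{H\"older continuity of measures for heavy tail potentials.} Ergodic Theory Dynam.\ Systems (2025), doi:10.1017/etds.2024.139; arXiv:2308.14485.

\bibitem[K]{K} S.~Kadyrov, \emph{Effective uniqueness of Parry measure and exceptional sets in ergodic theory.} Monatsh.\ Math.\ \textbf{178} (2015) 237--249.

\bibitem[L]{L} F.~Ledrappier, \emph{Principe variationnel et syst\`emes dynamiques symboliques.} Z.\ Wahrsch.\ Verw.\ Gebiete \textbf{30} (1974) 185--202.

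\bibitem[LSV]{LSV} C.~Liverani, B.~Saussol, S.~Vaienti, \emph{A probabilistic approach to intermittency.} Ergodic Theory Dynam.\ Systems \textbf{19} (1999) 671--685.

\bibitem[LY]{LY} C.~Luo, D.~Yang, \emph{Strong positive recurrence for potential and exponential mixing of equilibrium states of surface diffeomorphisms.} arXiv:2602.04275.

\bibitem[M]{M} M.~Maxmud, \emph{Effective intrinsic ergodicity and the transport-entropy inequality: a relation and applications.} arXiv:2610.26588.

\bibitem[Po]{Po} M.~Pollicott, \emph{Effective intrinsic ergodicity for expanding interval maps.} arXiv:2606.12081.

\bibitem[P]{P} F.~Polo, \emph{Equidistribution in chaotic dynamical systems.} Ph.D.\ thesis, The Ohio State University, 2011.

\bibitem[R]{R} R.~R\"uhr, \emph{Pressure inequalities for Gibbs measures of countable Markov shifts.} Dyn.\ Syst.\ \textbf{36} (2021) 332--339; correction, \textbf{37} (2022) 354--355.

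\bibitem[RS]{RS} R.~R\"uhr, O.~Sarig, \emph{Effective intrinsic ergodicity for countable state Markov shifts.} Israel J.\ Math.\ \textbf{251} (2022) 679--735.

\bibitem[S]{S} O.~Sarig, \emph{Continuous phase transitions for dynamical systems.} Comm.\ Math.\ Phys.\ \textbf{267} (2006) 631--667.

\bibitem[W]{W} P.~Walters, \emph{Ruelle's operator theorem and $g$-measures.} Trans.\ Amer.\ Math.\ Soc.\ \textbf{214} (1975) 375--387.

\bibitem[Y]{Y} L.-S.~Young, \emph{Recurrence times and rates of mixing.} Israel J.\ Math.\ \textbf{110} (1999) 153--188.

\bibitem[Z]{Z} M.~Zamparo, \emph{Large deviations in discrete-time renewal theory.} arXiv:1903.03527.

\end{thebibliography}
\end{document}
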